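\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\paut}[1]{\operatorname{PAut}(#1)}
\newcommand{\is}[1]{\operatorname{PSym}(#1)}
\newcommand{\Sgrp}{\mathcal{S}}
\newcommand{\Afam}{\mathcal{A}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Probl}[Thm]{Problem}

\title{Inverse monoids induced by partial graph automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a set of vertices of a graph. The isomorphisms between the subgraphs obtained by deleting subsets of $X$ induce partial permutations of $X$. When $X$ is the whole vertex set, Jajcay, Jajcayov\'a, Szak\'acs and Szendrei characterized the finite inverse monoids that arise by four conditions. We show that when vertices outside $X$ are allowed, one of these conditions suffices, whether $X$ is finite or not: the monoid must contain all partial identities. For $|X|=k$, the number of additional vertices needed in the worst case is $2^{\Theta(k)}$. A related construction gives graphs of order $O(k\log k)$ with $k$ mutually pseudo-similar vertices, which is optimal up to the logarithmic factor.
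\end{abstract}

\maketitle

\section{Introduction}

Many permutation groups are not automorphism groups of graphs; the alternating group of degree at least $3$ is an example. The obstruction disappears if the graph may have extra vertices. By a theorem of Bouwer \cite{Bou}, see also Babai \cite{Bab}, every finite permutation group is induced on an invariant set of vertices by the automorphism group of a graph.

The isomorphisms between the induced subgraphs of a graph $\Gamma$ form an inverse monoid $\paut\Gamma$, which records local as well as global symmetry. Jajcay, Jajcayov\'a, Szak\'acs and Szendrei \cite{JJSS} determined when an inverse monoid $\Sgrp$ of partial permutations of a finite set $X$ equals $\paut\Gamma$ for a graph on $X$. Their first condition is that $\Sgrp$ is \emph{full}, that is, contains all partial identities. The other three say that $\Sgrp$ is determined by its elements of rank at most $2$, and leave few possibilities for those elements.

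In this paper we allow $\Gamma$ to have auxiliary vertices, outside $X$, which are never deleted. We ask that $\Sgrp$ consist of the maps induced on $X$ by the isomorphisms between the subgraphs obtained by deleting subsets of $X$. Let $\mu(\Sgrp)$ be the least number of auxiliary vertices that makes this possible. The theorem of \cite{JJSS} describes the case $\mu(\Sgrp)=0$.

Theorem \ref{thm:main} shows that $\mu(\Sgrp)$ exists if and only if $\Sgrp$ is full, with no finiteness assumption on $X$. Together with Theorem \ref{thm:lower}, it shows that for $|X|=k$ the worst case satisfies
\[
\Omega\big(2^k k^{-3/2}\big)\le \max_{\Sgrp}\mu(\Sgrp)\le 2^{O(k)}.
\]
For monoids determined by their elements of rank at most $r$, where $r\geq2$ is fixed, the worst case lies between $\Omega(k^{r-1}\log k)$ and $O(k^r\log k)$. The exponential upper bound rests on a result about permutation groups, proved in Section \ref{sec:width} after the preliminaries in Sections \ref{sec:graph} and \ref{sec:sem}. Section \ref{sec:abstract} gives the corresponding statements up to isomorphism.

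In Section \ref{sec:pseudo} we turn to \cite[Problem 2.1]{JJSS}, which goes back to Kimble, Schwenk and Stockmeyer \cite{KSS}. It asks for the least order of a graph with $k$ mutually pseudo-similar vertices. The construction of \cite{KSS} has order $O(k^2)$, and the best bound known to us is Lauri's $O(k^{3/2})$; see the surveys \cite{Lau97,Lau03}. Theorem \ref{thm:pseudo} gives $O(k\log k)$, so the least order is $k^{1+o(1)}$. We do not decide whether the logarithm is needed.

Several earlier results are close to ours. For finite $X$, the bare existence statement in Theorem \ref{thm:main} can be deduced by combining Bouwer's theorem with Herwig's extension theorem for partial automorphisms \cite{Her}. Our proof is direct, and its main contribution is the size bound. Even for groups, the classical constructions use a vertex for each group element, and so may need about $k!$ vertices; see \cite{JOT} for a discussion of the size of such graphs. Nemirovskaya \cite{Nem} and Sieben \cite{Sie} represent inverse semigroups by using weights, or colors and a restricted notion of partial automorphism.

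We also borrow techniques. Our parity gadgets are variants of those of Cai, F\"urer and Immerman \cite{CFI}, and parity valuations are used to extend partial automorphisms in \cite{HKN}. The idea that deleting a vertex can absorb a parity mismatch is familiar from reconstruction theory \cite{Sto,Iva}. The finite digraph in Proposition \ref{prop:frame} is the trellis of a group code in the sense of Forney and Trott \cite{FT}; what we add is the bound on its size.

\section{Preliminaries from graph theory}\label{sec:graph}

Graphs are simple and undirected, digraphs may have loops, and both may be infinite. Components of a digraph are those of its underlying graph. Maps are composed from right to left, and logarithms are to base $2$.

When a set $X\subseteq V(\Gamma)$ has been fixed and $D\subseteq X$, we write $\Gamma_D$ for the graph obtained from $\Gamma$ by deleting $X\setminus D$. The following lemma lets us use vertex colors in our constructions.

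\begin{Lem}\label{lem:colors}
Let $\Lambda$ be a graph whose vertex set is partitioned into $X$ and nonempty color classes $Y_1,\dots,Y_c$, where $3\le c<\infty$. Suppose that every vertex of $X$ has a neighbor outside $X$. Then $c+3$ vertices can be added to $\Lambda$ to give a graph $\Gamma$ with the following property. For all $D,D'\subseteq X$, the isomorphisms $\Gamma_D\to\Gamma_{D'}$ are precisely the isomorphisms $\Lambda_D\to\Lambda_{D'}$ preserving each $Y_i$, extended by the identity on the new vertices.
\end{Lem}

\begin{proof}
Add vertices $w,w',z_0,\dots,z_c$. Join $w$ to $w'$ and to all vertices of $\Lambda$, and join $z_i$ to all of $Y_i$ for $1\le i\le c$. Finally, add the path $z_0z_1\cdots z_c$ and the edge $z_0z_2$. Isomorphisms preserving the colors clearly extend.

Conversely, $w'$ is the only vertex of degree $1$ in each $\Gamma_D$. An isomorphism $\Gamma_D\to\Gamma_{D'}$ therefore fixes $w'$ and $w$, and permutes the non-neighbors $z_0,\dots,z_c$ of $w$. It fixes $z_0$, the only one of these having no common neighbor with $w$. The neighbors $z_1$ and $z_2$ of $z_0$ have respectively two and three neighbors among the $z_i$, so they are fixed. Hence the whole path is fixed, and each $Y_i$ is preserved.
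\end{proof}

\section{Preliminaries from semigroup theory}\label{sec:sem}

We follow \cite{JJSS,Law} in terminology. The bijections between subsets of a set $X$ form the symmetric inverse monoid $\is X$, and the \emph{rank} of such a bijection is the size of its domain. An inverse submonoid $\Sgrp$ of $\is X$ is \emph{full} if it contains $\id_D$ for every $D\subseteq X$. In this case $\Sgrp$ is closed under restrictions. We call $A,B\subseteq X$ \emph{$\Sgrp$-equivalent} if some element of $\Sgrp$ has domain $A$ and range $B$; this is Green's relation $\mathcal D$ on the idempotents $\id_A,\id_B$.

We say that $\Sgrp$ is \emph{$r$-determined} if it is full and contains every partial permutation whose restrictions of rank at most $r$ all lie in $\Sgrp$. For a full submonoid on a finite set, being $2$-determined is the join condition (U) of \cite{JJSS}.

Let $\Gamma$ be a graph with $X\subseteq V(\Gamma)$. We say that $\Gamma$ \emph{induces} $\Sgrp$ on $X$ if
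\begin{enumerate}
\item for all $D,D'\subseteq X$, every isomorphism $\theta\colon\Gamma_D\to\Gamma_{D'}$ maps $D$ onto $D'$, and
\item $\Sgrp$ is the set of all restrictions $\theta|_D$ of these isomorphisms.
\end{enumerate}
The vertices outside $X$ are \emph{auxiliary}, and $\mu(\Sgrp)$ is the least number of auxiliary vertices of a graph inducing $\Sgrp$. Thus $\mu(\Sgrp)=0$ means that $\Sgrp=\paut\Gamma$ for some graph $\Gamma$ on $X$. In this language, the characterization from which we start reads as follows.

\begin{Thm}[{\cite[Theorem 5.1]{JJSS}}]
Let $\Sgrp$ be an inverse submonoid of $\is X$, where $2\le|X|<\infty$. Then $\mu(\Sgrp)=0$ if and only if $\Sgrp$ is full and $2$-determined, its elements of rank $2$ form one or two $\mathcal D$-classes, and their $\mathcal H$-classes are nontrivial.
\end{Thm}

\section{The width of a permutation group}\label{sec:width}

Let $H\le\Sym(A)$, with $A$ finite. For $P\subseteq A$, let $H[P]$ be the subgroup of elements fixing every point outside $P$. The subgroups $H[P]$ and $H[A\setminus P]$ generate their direct product, and we put
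\[
\lambda_H(P)=\frac{|H|}{|H[P]|\,|H[A\setminus P]|}=\frac{\nu_H(P)}{|H[P]|},
\]
where $\nu_H(P)$ is the number of distinct restrictions $h|_P$ with $h\in H$. The \emph{width} $\omega(H)$ is the least integer for which $A$ has a linear order such that $\lambda_H(P)\le\omega(H)$ for every initial segment $P$. We show that the width is at most simply exponential in $|A|$.

A \emph{giant} of degree $t$ is $\Alt(t)$ or $\Sym(t)$ in its natural action. We use the theorem of Praeger and Saxl \cite{PS}: a primitive group of degree $t$ that is not a giant has order less than $4^t$. We also use the standard facts that, for $t>6$, every nontrivial normal subgroup of a giant contains $\Alt(t)$, and every isomorphism between giants is induced by a bijection of the underlying sets.

\begin{Lem}\label{lem:basic}
Let $H\le\Sym(A)$.
\begin{enumerate}
\item If $K\le H$, then $\omega(H)\le|H:K|\,\omega(K)$.
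\item If $W$ is $H$-invariant and $H'$ is the group induced on $A'=A\setminus W$, then $\lambda_H(W\cup P)\le\lambda_H(W)\lambda_{H'}(P)$ for all $P\subseteq A'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds because $K[P]\le H[P]$ for every $P$. For (2), put $R=A'\setminus P$. Restriction to $A'$ has kernel $H[W]$, so $|H|/|H[W\cup P]|=|H'|/|H'[P]|$. It embeds $H[A']$ as a subgroup of index $\lambda_H(W)$ in $H'$, and the image of $H[R]$ is the intersection of this subgroup with $H'[R]$. Hence $|H[R]|\ge|H'[R]|/\lambda_H(W)$, and the inequality follows.
\end{proof}

The essential case is that of giants permuting very small blocks. Blocks of size $1$ are allowed.

\begin{Lem}\label{lem:giant}
There is a constant $t_0$ with the following property. Let $H\le\Sym(A)$ be nontrivial. Suppose that every nontrivial orbit $O$ has a system of $t_O\ge t_0$ blocks, of size $b_O<(\log t_O)^2$, on which $H$ acts as a giant. Then some nonempty union $W$ of nontrivial orbits has a linear order such that $\lambda_H(P)\le4^{|W|}$ for every initial segment $P$.
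\end{Lem}

\begin{proof}
Throughout, $t_0$ is taken sufficiently large. Let $K_O$ be the kernel of the action on the blocks of $O$. Choose an orbit $O_0$ for which $t=t_{O_0}$ is largest, and let $\rho\colon H\to\Sym(t)$ be the action on its blocks. Put $\ell=(\log t)^2$, and choose a prime $p$ with $\ell\le p\le2\ell$. All blocks have size less than $p$.

Call $O$ \emph{linked} if $K_O=K_{O_0}$. The giant of a linked orbit is isomorphic to $\rho(H)$, so its blocks can be numbered $1,\dots,t$ in such a way that $H$ acts on them by $\rho$. Let $W_j$ be the union of the $j$th blocks of the linked orbits. Put $W_T=\bigcup_{j\in T}W_j$ for $T\subseteq\{1,\dots,t\}$, and let $W$ be the union of all the $W_j$. Writing $B=|W_j|$, we have
\[
|W|=tB,\qquad s:=\prod_{O\text{ linked}}b_O!\le\ell^B,\qquad \nu_H(W_j)\le ts.
\]

We first find elements of small support. If a nontrivial orbit $O$ is not linked, then $K_O\not\le K_{O_0}$, because a proper quotient of its giant has order at most $2$. Hence $\rho(K_O)\ge\Alt(t)$. Since $\Alt(t)$ is perfect, taking commutators shows that the intersection of two normal subgroups whose images contain $\Alt(t)$ has the same property. So $\rho(K)\ge\Alt(t)$, where $K$ is the intersection of the $K_O$ over the nontrivial orbits that are not linked, or $K=H$ if there are none.

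Given a $p$-cycle $\gamma\in\Alt(t)$, choose $g\in K$ with $\rho(g)=\gamma$. Replacing $g$ by its $p$-part, we may assume that its order is a power of $p$. Then $g$ acts trivially on every block that it stabilizes. Consequently,
\begin{equation}\label{eq:lift}
\text{every $p$-cycle with support $T$ is the image of an element of $H[W_T]$.}
\end{equation}

Now let $|T|\ge p$. Let $N$ consist of those $h\in H$ for which $\rho(h)$ fixes $T$ pointwise, and let $M$ be the group induced by $N$ on $W_T$. Regard $L=N\cap H[W_T]$ as a subgroup of $M$. We have
\[
\nu_H(W_T)=|H:N|\,|M|\le\frac{t!}{(t-|T|)!}\,|M|.
\]
By \eqref{eq:lift}, $H[W_T]$ induces at least $\Alt(T)$ on $T$, so $|H[W_T]|\ge|L|\,|T|!/2$. Therefore
\begin{equation}\label{eq:index}
\lambda_H(W_T)\le2\binom{t}{|T|}|M:L|\le2^{t+1}|M:L|.
\end{equation}

To bound this index, fix $Z\subseteq T$ with $|Z|=p-1$. Let $M_1$ and $M_2$ be the subgroups of $M$ acting trivially on $W_Z$ and on $W_{T\setminus Z}$, respectively. Both $|M:M_1|$ and $|M_2|$ are at most $s^{p-1}$. We claim that $M_1\subseteq LM_2$.

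Let $h\in N$ act trivially on $W_Z$. For each $j\in T\setminus Z$, use \eqref{eq:lift} to choose $g_j\in H[W_{Z\cup\{j\}}]$ such that $\rho(g_j)$ is a $p$-cycle on $Z\cup\{j\}$, and put $c_j=hg_jh^{-1}g_j^{-1}$. As $h$ preserves $W_{Z\cup\{j\}}$, the element $c_j$ lies in $H[W_{Z\cup\{j\}}]$. As $\rho(h)$ and $\rho(g_j)$ have disjoint supports, $\rho(c_j)=1$. So $c_j\in L$. Moreover, $g_j^{-1}$ maps $W_j$ into $W_Z$, where $h$ acts trivially, so $c_j$ agrees with $h$ on $W_j$. The product of the $c_j$ is thus an element of $L$ agreeing with $h$ on $W_{T\setminus Z}$. This proves the claim, and gives $|M:L|\le s^{2p}$.

If $|T|<p$, then $\lambda_H(W_T)\le\nu_H(W_T)\le(ts)^p$. Together with \eqref{eq:index}, this shows that $\lambda_H(W_T)\le2^{t+1}(ts)^{2p}$ for every $T$.

Order $W$ by listing $W_1,\dots,W_t$ in turn. An initial segment $P$ satisfies $W_T\subseteq P\subseteq W_T\cup W_j$ for some $T$ and $j$. Then $\nu_H(P)\le ts\,\nu_H(W_T)$ and $H[P]\ge H[W_T]$. Hence
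\[
\log\lambda_H(P)\le t+1+(4\ell+1)(\log t+B\log\ell)\le2tB,
\]
where the last inequality holds for all $B\ge1$ once $t$ is large.
\end{proof}

\begin{Prop}\label{prop:width}
Every permutation group of finite degree $m$ has width at most $2^{O(m)}$.
\end{Prop}

\begin{proof}
Fix $\kappa\ge2$ with $2^\kappa\ge t_0$. For $H\le\Sym(A)$, put
\[
\Phi(H)=|A|-\sum_O\sqrt{|O|},
\]
where the sum is over all orbits. We prove that $\log\omega(H)\le4\kappa\Phi(H)$ by induction on $|A|+|H|$. This is clear for trivial $H$. Otherwise, choose in each nontrivial orbit $O$ a system of $t_O\ge2$ blocks, of size $b_O$, on which $H$ acts primitively. Let $K_O$ be the kernel of this action.

Suppose first that $\log|H:K_O|\le\kappa t_O\sqrt{b_O}$ for some $O$. Refining a partition does not decrease the sum of the square roots of the sizes of its parts, so
\[
\Phi(H)-\Phi(K_O)\ge t_O\sqrt{b_O}-\sqrt{t_Ob_O}\ge\tfrac14t_O\sqrt{b_O}.
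\]
The required bound follows from Lemma \ref{lem:basic}(1) and the induction hypothesis for $K_O$.

In the remaining case, $\log|H:K_O|>\kappa t_O\sqrt{b_O}$ for every nontrivial orbit. By the Praeger--Saxl theorem, all the actions on blocks are giants. Since $|H:K_O|\le t_O^{t_O}$, we also have $\log t_O>\kappa\sqrt{b_O}$, and so Lemma \ref{lem:giant} applies. List its set $W$ first, followed by $A\setminus W$ in an optimal order for the induced group $H'$. Lemma \ref{lem:basic}(2) and induction give
\[
\log\omega(H)\le2|W|+4\kappa\Phi(H').
\]
Every orbit in $W$ has at least $4$ points, so $\Phi(H)-\Phi(H')\ge|W|/2$. This completes the induction.
\end{proof}

A \emph{frame over $A$} is a digraph whose vertex set contains $A$. An isomorphism from a frame over $A$ to a frame over $B$ is required to map $A$ onto $B$.

\begin{Prop}\label{prop:frame}
Let $A$ be a nonempty set and let $H\le\Sym(A)$. There is a frame over $A$, each component of which meets $A$, whose automorphisms induce exactly $H$ on $A$. If $|A|=m$ is finite, the frame can be chosen with $2^{O(m)}$ vertices.
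\end{Prop}

\begin{proof}
Suppose that $A$ is finite. Let $a_1,\dots,a_m$ be an order attaining the width, and put $P_i=\{a_1,\dots,a_i\}$ and $K_i=H[P_i]H[A\setminus P_i]$. In addition to $A$, take as vertices the \emph{states} $(i,hK_i)$ for $0\le i\le m$, and the \emph{transitions}
\[
(i,\,hK_{i-1},\,h(a_i),\,hK_i)\qquad(1\le i\le m),
\]
where $h$ ranges over $H$. The displayed transition receives an arc from $(i-1,hK_{i-1})$, and sends arcs to $(i,hK_i)$ and to $h(a_i)$. There are at most $(m+1)\omega(H)$ states and $m^2\omega(H)^2$ transitions, so Proposition \ref{prop:width} gives the size bound. The group $H$ acts on this frame by left multiplication and by its given action on $A$.

A directed path with $2m$ arcs that avoids $A$ starts at $(0,H)$ and passes through $m$ transitions. Their out-neighbors in $A$ spell a word. We claim that for each $i$ there is $h\in H$ such that the first $i$ transitions spell $h(a_1),\dots,h(a_i)$ and lead to $(i,hK_i)$. This is clear for $i=0$. Assume it for $i$, and let the next transition be defined by $g\in H$. Then $gK_i=hK_i$, so $g=huv$ with $u\in H[A\setminus P_i]$ and $v\in H[P_i]$. The element $h'=hu=gv^{-1}$ agrees with $h$ on $P_i$ and with $g$ at $a_{i+1}$. Also $h'K_{i+1}=gK_{i+1}$, since $v\in H[P_{i+1}]$. This proves the claim.

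An automorphism $\theta$ sends the path defined by the identity of $H$ to a path spelling $\theta(a_1),\dots,\theta(a_m)$. By the claim, $\theta|_A\in H$.

If $A$ is infinite, well-order it. Add the vertices $H\times A$, with arcs $(h,a)\to(h,b)$ for $a<b$ and arcs $(h,a)\to h(a)$. Again $H$ acts on the frame. An automorphism $\theta$ maps $\{1\}\times A$ onto some $\{h\}\times A$ and preserves the well-order. Thus $\theta(1,a)=(h,a)$ for all $a$, and $\theta|_A=h$.
\end{proof}

\section{When is an inverse monoid of partial permutations induced by a graph?}\label{sec:main}

The first theorem of this section answers the question, and the second shows how close its bounds are to the truth. The construction uses a simple observation. The family of even subsets of a nonempty finite set differs from the family of odd subsets, but the two become identical when any one point is erased.

\begin{Thm}[Inverse monoids induced by graphs]\label{thm:main}
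Let $X$ be any set. An inverse submonoid $\Sgrp$ of $\is X$ is induced on $X$ by a graph if and only if it is full. If $\Sgrp$ is full and $X$ has finite size $k\ge2$, then the following hold:
\begin{enumerate}
\item $\mu(\Sgrp)\le2^{Ck}$, where $C$ is an absolute constant;
\item if $\Sgrp$ is $r$-determined, then $\mu(\Sgrp)\le C_rk^r\log k$, where $C_r$ depends only on $r$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fullness is necessary, since the identity map of $\Gamma_D$ restricts to $\id_D$.

Conversely, let $\Sgrp$ be full; we may assume that $X\ne\emptyset$. Put $\bar X=X$ if $X$ is finite, and otherwise let $\bar X\supseteq X$ have larger cardinality than $X$. In both cases, every partial permutation of $X$ extends to a permutation of $\bar X$. Let $\Afam$ be the family of all nonempty subsets of $\bar X$. To prove (2), let $\Afam$ consist instead of the nonempty subsets with at most $r$ elements.

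\smallskip
\emph{The frames.}
We construct a nonempty set $W$ disjoint from $\bar X$, and for each $A\in\Afam$ a frame $\Delta_A$ over $A$ with vertex set $V_A=A\cup W$, such that
\begin{itemize}
\item[($*$)] if $A,B\in\Afam$ are subsets of $X$, then a bijection $A\to B$ belongs to $\Sgrp$ if and only if it extends to an isomorphism $\Delta_A\to\Delta_B$.
\end{itemize}
Choose a representative $R$ of each $\Sgrp$-equivalence class in $\Afam$. Let $H_R$ be the group of elements of $\Sgrp$ with domain and range $R$, and take the frame given for it by Proposition \ref{prop:frame}. Add a disjoint connected digraph with at least two vertices, called the \emph{tag}, using non-isomorphic tags for different classes. Then add isolated vertices so that all these frames have the same set $W$ of vertices outside $R$. Their automorphisms still induce exactly $H_R$ on $R$.

For $A$ in the class of $R$, choose $\sigma_A\in\Sgrp$ from $R$ onto $A$, and obtain $\Delta_A$ by transporting the frame along $\sigma_A\cup\id_W$. The tag is the only component with more than one vertex that misses $A$. Hence frames from different classes are not isomorphic. Within a class, the isomorphisms $\Delta_A\to\Delta_B$ induce the set $\sigma_BH_R\sigma_A^{-1}$, which consists of all elements of $\Sgrp$ from $A$ onto $B$. This proves ($*$). If $A\not\subseteq X$, let $\Delta_A$ have no arcs.

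For infinite $X$, the tags can be well-orders of distinct types. For finite $X$, note that there are at least $3^{\binom n2}/n!$ isomorphism types of connected digraphs on $n$ vertices. Tags with $O(1+\sqrt{\log|\Afam|})$ vertices therefore suffice. Thus $|W|\le2^{O(k)}$ in case (1), and $|W|=O_r(\sqrt{\log k})$ in case (2).

\smallskip
\emph{The graph.}
For $e\in V_A\times V_A$, put $\varepsilon_A(e)=1$ if $e$ is an arc of $\Delta_A$, and $\varepsilon_A(e)=0$ otherwise. Define a graph $\Lambda$ by adding to the independent set $X$, for each $A\in\Afam$, the following set $C_A$ of colored vertices.
\begin{itemize}
\item For each $u\in V_A$, a vertex $u_A$, of color $1$ if $u\in A$ and of color $2$ if $u\in W$. If $u\in A\cap X$, join $u_A$ to $u$.
\item For each $e=(u,v)\in V_A\times V_A$, vertices $p_{A,e}$ and $q_{A,e}$ of colors $3$ and $4$, with edges $u_Ap_{A,e}$, $p_{A,e}q_{A,e}$ and $q_{A,e}v_A$.
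\item For each such $e$ and each finite $U\subseteq A$ with $|U|\equiv\varepsilon_A(e)\pmod2$, a vertex $y_{A,e,U}$ of color $5$, joined to $p_{A,e}$ and to every vertex of $U\cap X$.
\end{itemize}
The sets $C_A$ are the components of $\Lambda-X$. We show that $\Sgrp$ is exactly the set of maps induced on $X$ by the color-preserving isomorphisms $\Lambda_D\to\Lambda_{D'}$.

Let $\varphi\colon D\to D'$ belong to $\Sgrp$, and extend it to a permutation $\pi$ of $\bar X$. For $A\in\Afam$, put $B=\pi(A)$ and choose a bijection $f\colon V_A\to V_B$ extending $\pi|_A$ as follows. If $A\subseteq D$, then $\varphi|_A\in\Sgrp$, and by ($*$) we can take $f$ to be an isomorphism of frames. If $A\not\subseteq D$, take any such $f$, and also choose a point $a^*\in A\setminus D$. Map $C_A$ onto $C_B$ by
\begin{gather*}
u_A\mapsto f(u)_B,\qquad p_{A,e}\mapsto p_{B,f(e)},\qquad q_{A,e}\mapsto q_{B,f(e)},\\
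y_{A,e,U}\mapsto y_{B,f(e),\pi(U')}.
\end{gather*}
Here $U'=U$ if $\varepsilon_A(e)=\varepsilon_B(f(e))$, and $U'=U\mathbin{\triangle}\{a^*\}$ otherwise. The second alternative occurs only if $A\not\subseteq D$. In both cases $\pi(U')\cap D'=\varphi(U\cap D)$, and likewise $B\cap D'=\varphi(A\cap D)$. Since $\pi$ permutes $\Afam$, these maps together with $\varphi$ form a color-preserving isomorphism $\Lambda_D\to\Lambda_{D'}$.

Conversely, let $\theta\colon\Lambda_D\to\Lambda_{D'}$ preserve colors, and put $\varphi=\theta|_D$. Take $A\in\Afam$ with $A\subseteq D$. Then $\theta(C_A)=C_B$ for some $B$, and the vertices of colors $1$ and $2$ give a bijection $f\colon V_A\to V_B$ with $f(A)=B$. For $a\in A$, the vertex $a_A$ is adjacent to $a$, so $f(a)_B$ is adjacent to $\varphi(a)$. Hence $f|_A=\varphi|_A$, and in particular $B\subseteq D'$.

The edges at the vertices of colors $3$ and $4$ force $\theta(p_{A,e})=p_{B,f(e)}$. Since $A\subseteq D$, each neighbor of $p_{A,e}$ of color $5$ has a finite number of neighbors in $D$, and this number has parity $\varepsilon_A(e)$. There is at least one such neighbor, and the same statements hold for $B$ and $D'$. Thus $\varepsilon_A(e)=\varepsilon_B(f(e))$ for all $e$. So $f$ is an isomorphism of frames, and $\varphi|_A\in\Sgrp$ by ($*$). We conclude that $\varphi\in\Sgrp$ by taking $A=D$, or in case (2) because $\Sgrp$ is $r$-determined. The empty map belongs to $\Sgrp$ by fullness.

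Lemma \ref{lem:colors} now gives a graph inducing $\Sgrp$. For finite $X$, its number of auxiliary vertices is at most
\[
8+\sum_{A\in\Afam}\Big(|V_A|+|V_A|^2\big(2+2^{|A|-1}\big)\Big).
\]
The bounds on $|W|$, together with $|\Afam|\le2^k$ in case (1) and $|\Afam|\le rk^r$ in case (2), complete the proof.
\end{proof}

\begin{Rem}
Apply the theorem to the monoid of all restrictions of elements of a group $H\le\Sym(X)$. It follows that every permutation group of degree $k$ is induced on an invariant set by the automorphism group of a graph of order $2^{O(k)}$. Unlike in Bouwer's theorem, the action on this set need not be faithful.
\end{Rem}

For the lower bounds, we use the fact that there are far fewer automorphism groups of graphs than there are graphs. The proof is a standard orbit-merging argument.

\begin{Lem}\label{lem:count}
For $n\ge2$, at most $2^{O(n\log^2n)}$ subgroups of $\Sym(n)$ are automorphism groups of graphs on $\{1,\dots,n\}$.
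\end{Lem}

\begin{proof}
Let $G$ be such a group, and consider its action on ordered pairs of vertices. For $K\le G$, call a $K$-orbit \emph{incomplete} if it is not a $G$-orbit, and let $u(K)$ count these orbits. At least $u(K)/2$ of them occupy at most half of their $G$-orbit. For each of the latter, a uniformly random $g\in G$ moves a specified element out of it with probability at least $1/2$. So for some $g$, at least $u(K)/4$ incomplete orbits merge with others in $\langle K,g\rangle$. It follows that $u(\langle K,g\rangle)\le\frac78u(K)$.

Starting from the trivial group, we obtain $O(\log n)$ permutations generating a group with the same orbits on pairs as $G$. The edge set is a union of these orbits, so $G$ consists of all permutations preserving each of them. Hence the chosen permutations determine $G$, and there are at most $(n!)^{O(\log n)}$ possibilities.
\end{proof}

For $|X|=k$, let $\mu^*(k)$ be the maximum of $\mu(\Sgrp)$ over the full inverse submonoids of $\is X$, and let $\mu_r^*(k)$ be the maximum over the $r$-determined ones.

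\begin{Thm}[The number of auxiliary vertices]\label{thm:lower}
As $k\to\infty$, we have $\mu^*(k)=\Omega(2^kk^{-3/2})$, and $\mu_r^*(k)=\Omega(k^{r-1}\log k)$ for every fixed $r\ge2$. In particular, $\mu^*(k)=2^{\Theta(k)}$.
\end{Thm}

\begin{proof}
Suppose that $\Gamma$ induces $\Sgrp$, with set $Y$ of auxiliary vertices. Write $N_Y(x)$ for the set of neighbors of $x$ in $Y$. A partial automorphism $\varphi$ of $\Gamma[X]$ belongs to $\Sgrp$ precisely when some $g\in\aut(\Gamma[Y])$ maps $N_Y(x)$ onto $N_Y(\varphi(x))$ for all $x\in\dom\varphi$. Thus $\Sgrp$ is determined by $\Gamma[X]$, the $k$ sets $N_Y(x)$, and the group $\aut(\Gamma[Y])$. By Lemma \ref{lem:count}, for $n\geq2$ at most
\[
2^{O(k^2+kn+n\log^2n)}
\]
monoids satisfy $\mu(\Sgrp)\le n$.

Put $N=\binom kr$. Given a partition of the family of $r$-subsets of $X$, consider the partial permutations that send every $r$-subset of their domain to a member of the same part. They form an $r$-determined inverse monoid $\Sgrp$. The parts are its $\Sgrp$-equivalence classes of $r$-sets, so different partitions give different monoids. There are at least $\lfloor N/2\rfloor^{\lceil N/2\rceil}$ partitions. Hence $n=\max\{2,\mu_r^*(k)\}$ satisfies
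\[
N\log N=O(k^2+kn+n\log^2n).
\]
For $r=\lfloor k/2\rfloor$, the left side is $\Theta(2^k\sqrt k)$, and the right side is $O(k^2n)$ unless $n>2^k$. For fixed $r\ge2$, the left side is $\Theta(k^r\log k)$, and the right side is $O(k^2+kn)$ unless $n>k^r$. Both lower bounds follow. The last assertion combines the first with Theorem \ref{thm:main}.
\end{proof}

\section{When is an inverse monoid isomorphic to one induced by a graph?}\label{sec:abstract}

Let $E(\Sgrp)$ be the semilattice of idempotents of an inverse monoid $\Sgrp$. The Munn representation assigns to $s\in\Sgrp$ the isomorphism $e\mapsto ses^{-1}$ from the order ideal below $s^{-1}s$ onto the order ideal below $ss^{-1}$. The monoid is \emph{fundamental} if this representation is injective. Restricting it to atoms, as in \cite[Section 6]{JJSS}, shows that two of the five conditions of \cite[Theorem 6.3]{JJSS} suffice in our setting.

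\begin{Thm}[Inverse monoids induced by graphs, up to isomorphism]
An inverse monoid $\Sgrp$ is isomorphic to a monoid induced by a graph if and only if the following conditions hold:
\begin{enumerate}
\item $E(\Sgrp)$ is isomorphic to the semilattice of all subsets of some set under intersection;
\item $\Sgrp$ is fundamental.
\end{enumerate}
If $\Sgrp$ is finite, the graph can be chosen of order $|E(\Sgrp)|^{O(1)}$.
\end{Thm}

\begin{proof}
A full inverse submonoid of $\is X$ satisfies (1). It also satisfies (2), because $\varphi\id_{\{x\}}\varphi^{-1}=\id_{\{\varphi(x)\}}$ for $x\in\dom\varphi$.

Conversely, identify $E(\Sgrp)$ with the family of subsets of a set $X$. An order isomorphism between the power sets of $A$ and $B$ comes from a unique bijection $A\to B$. The Munn representation therefore gives a homomorphism $\Sgrp\to\is X$, which is injective by (2). It sends the idempotent $A$ to $\id_A$, so its image is full. Now apply Theorem \ref{thm:main}, noting that $|E(\Sgrp)|=2^{|X|}$.
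\end{proof}

If we also specify which sets may be deleted, every inverse monoid occurs.

\begin{Cor}
For every inverse monoid $\Sgrp$ there are a graph $\Gamma$, a set $X\subseteq V(\Gamma)$ and a family $\mathcal F$ of subsets of $X$ such that the maps induced on $X$ by the isomorphisms $\Gamma_D\to\Gamma_{D'}$, with $D,D'\in\mathcal F$, form a monoid isomorphic to $\Sgrp$.
\end{Cor}

\begin{proof}
By the Wagner--Preston theorem \cite[Theorem 1.5.1]{Law}, we may assume that $\Sgrp$ is an inverse submonoid of some $\is X$. The restrictions of its elements form a full inverse submonoid, which is induced by a graph $\Gamma$. Let $\mathcal F$ be the family of domains of elements of $\Sgrp$. Since $\id_D\in\Sgrp$ for $D\in\mathcal F$, such a restriction belongs to $\Sgrp$ exactly when its domain and range lie in $\mathcal F$.
\end{proof}

\section{How small can a graph with many pseudo-similar vertices be?}\label{sec:pseudo}

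Vertices $x,x'$ of $\Gamma$ are \emph{pseudo-similar} if $\Gamma-x\cong\Gamma-x'$ but no automorphism of $\Gamma$ maps $x$ to $x'$. Theorem \ref{thm:main} produces $k$ mutually pseudo-similar vertices when applied to the monoid consisting of the identity and all partial permutations of rank less than $k$. To obtain a small graph, we use only the translations of $\mathbb F_2^d$. The large parity gadgets can then be replaced by binary trees of small ones.

\begin{Thm}[Mutually pseudo-similar vertices]\label{thm:pseudo}
For every $d\ge2$ there is a graph of order
\[
2^d+4d(2^d-1)+d^2+3
\]
with $2^d$ mutually pseudo-similar vertices. Consequently, for every $k\ge2$ there is a graph of order $O(k\log k)$ with $k$ mutually pseudo-similar vertices.
\end{Thm}

\begin{proof}
Regard $X=\mathbb F_2^d$ as the set of binary words of length $d$. For each $j\in\{1,\dots,d\}$, each word $v$ with $0\le|v|<d$, and each function $f\colon\{v0,v1\}\to\mathbb F_2$, add a vertex $(j,v,f)$. Give it the color $(j,|v|)$, and call $\val f=f(v0)+f(v1)$ its \emph{value}. The graph $\Lambda$ on these vertices and $X$ has the following edges.
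\begin{itemize}
\item[(a)] If $u\in\{v0,v1\}$ and $|u|<d$, join $(j,v,f)$ to $(j,u,g)$ when $f(u)=\val g$.
\item[(b)] If $y\in\{v0,v1\}$ and $|y|=d$, join $(j,v,f)$ to $y$ when $f(y)=1$.
\item[(c)] For the empty word $\emptyset$ and any $y\in X$, join $(j,\emptyset,f)$ to $y$ when $\val f=y_j$.
\end{itemize}
There are $4d(2^d-1)$ colored vertices and $d^2$ colors. Lemma \ref{lem:colors} turns $\Lambda$ into a graph $\Gamma$ of the stated order, and it suffices to consider color-preserving maps of $\Lambda$.

We first show that a color-preserving automorphism of $\Lambda$ fixes $X$ pointwise. A vertex of color $(j,d-1)$ has value $1$ exactly when it has one neighbor in $X$. For $i<d-1$, a vertex $(j,v,f)$ of color $(j,i)$ has four neighbors of color $(j,i+1)$: two of value $f(v0)$ and two of value $f(v1)$. Thus it has value $1$ if and only if exactly two of these four have value $1$. By downward induction on $i$, the automorphism preserves all values. The neighbors of $y\in X$ of color $(j,0)$ have value $y_j$, so every coordinate of $y$ is preserved.

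Next, let $x,x'\in X$ and put $t=x+x'$. For a word $v$ of length $i\le d$, write $\bar v=v+(t_1,\dots,t_i)$. Put $\delta_j(v)=t_j$ if $v$ is a prefix of $x$, and $\delta_j(v)=0$ otherwise. Then
\[
\delta_j(v)=\delta_j(v0)+\delta_j(v1)\ \ (|v|<d),\qquad
\delta_j(y)=0\ \ (y\in X\setminus\{x\}),\qquad
\delta_j(\emptyset)=t_j.
\]
Define a color-preserving bijection from $\Lambda-x$ to $\Lambda-x'$ by $y\mapsto y+t$ and
\[
(j,v,f)\mapsto(j,\bar v,\bar f),\qquad\text{where }\bar f(\bar u)=f(u)+\delta_j(u)\text{ for }u\in\{v0,v1\}.
\]
The first identity gives $\val\bar f=\val f+\delta_j(v)$. Hence both sides of the condition in (a) change by $\delta_j(u)$. By the second identity, the condition in (b) is unchanged for $y\ne x$. By the third, both sides of the condition in (c) change by $t_j$. The bijection is therefore an isomorphism, and the vertices of $X$ are mutually pseudo-similar in $\Gamma$.

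For general $k$, take $d=\max\{2,\lceil\log k\rceil\}$.
\end{proof}

The least order of a graph with $k$ mutually pseudo-similar vertices is trivially at least $k$, so Theorem \ref{thm:pseudo} determines its exponent. It does not determine the order of magnitude, and Theorems \ref{thm:main} and \ref{thm:lower} also leave gaps.

\begin{Probl}
Must a graph with $k$ mutually pseudo-similar vertices have order $\Omega(k\log k)$?
\end{Probl}

\begin{Probl}
Does $\mu^*(k)^{1/k}$ converge, and if so, to what? For fixed $r\ge2$, is $\mu_r^*(k)=k^{r+o(1)}$?
\end{Probl}

\end{document}
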